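# Hölder regularity and Liouville theorems for Schrödinger operators with arbitrary nonnegative potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Wu proved a scale-invariant Hölder estimate and a Liouville theorem for $-\partial_t^2+L+V$ on $X\times\mathbb R$ when $V\in A_\infty\cap RH_q$ with $q>\max\{Q/2,1\}$. They asked what happens for smaller $q$. We characterize all potentials $0\le V\in L^1_{\rm loc}$ for which the Hölder estimate holds. For every such potential, with no further hypothesis, we define an Agmon distance and prove matching upper and lower bounds for the least possible growth of solutions on balls. This gives a Liouville theorem for arbitrary nonnegative potentials, whose hypothesis is also necessary when $V\in A_\infty$.

## 1. Introduction

### 1.1 Setting

Let $(M,d,\mu,\mathcal E)$ be an unbounded complete Dirichlet metric measure space, as in [LLW]. Thus $\mathcal E(f,g)=\int\nabla f\cdot\nabla g\,d\mu$ is a strongly local regular Dirichlet form with generator $L\ge0$, and its intrinsic distance $d$ induces the topology. We assume that $\mu$ is doubling, with upper dimension $Q$, and that the $L^2$-Poincaré inequality holds. If $X$ is such a space, so is $X\times\mathbb R$.

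Let $0\le V\in L^1_{\rm loc}(M)$ and $H=L+V$. A *solution* in an open set is a function $u\in W^{1,2}_{\rm loc}$ with $Vu\in L^1_{\rm loc}$ and $Hu=0$ weakly. Test functions are bounded, compactly supported $W^{1,2}$ functions. Sub- and supersolutions are defined likewise. Suprema and oscillations of functions over sets are essential ones. We write
$$\langle f\rangle_B=\frac1{\mu(B)}\int_Bf\,d\mu,\qquad e(f)=|\nabla f|^2+Vf^2,\qquad \Phi(x,r)=r^2\langle V\rangle_{B(x,r)} .$$
As in [LLW], $V\in A_\infty$ means that $V\not\equiv0$ and $\langle V\rangle_B\le C\exp\langle\log V\rangle_B$ for all balls. On $\mathbb R^n$ this class is the union of the reverse Hölder classes $RH_q$, $q>1$.

We study two properties.

**(H)** There are $C,\alpha>0$ such that $\operatorname{osc}_{B(x,r)}u\le C(r/R)^\alpha\sup_{B(x,R)}|u|$ for all $x$, all $r<R$, and all solutions $u$ in $B(x,R)$.

**(L)** Every solution on $M$ of at most polynomial growth is zero.

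By the mean value inequality, polynomial growth is equivalent to the weighted $L^2$ condition used in [LLW].

### 1.2 Previous results

The main theorem of Li, Li and Wu [LLW] concerns $M=X\times\mathbb R$, where $X$ has lower dimension greater than $1$ and $V\in A_\infty(X)\cap RH_q(X)$ with $q>\max\{Q/2,1\}$. It gives (L). When the lower dimension is at least $2$, it also gives (H) with an extra factor $1+\Phi(x,R)$. Their Section 4.3 removes this factor and this last restriction. They ask whether $q>1$ suffices. Like Auscher and Ben Ali [AB], they note that it is unclear how to define Shen's critical radius $\rho$ below the critical index.

On $\mathbb R^n$, Davey [Da] recently proved a stronger Liouville theorem for $-\operatorname{div}A\nabla+V$ with $V\in RH_q$, $q\ge n/2$. A solution bounded by $Ce^{\gamma d_\rho(0,x)}$ vanishes if $\gamma$ is small, where $d_\rho$ is the distance with line element $ds/\rho$.

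Two-sided bounds in terms of $d_\rho$ for fundamental solutions are due to Shen [Sh], under scale-invariant Kato and doubling conditions; see also [MP]. For $V\in L^1_{\rm loc}$, Poggi [Po] proved integrated upper bounds using the landscape function, when it exists and satisfies an additional condition. Wiener-type criteria for *bounded* solutions are known for general potentials [GH].

### 1.3 New results

For $B=B(x,r)$ define
$$\kappa(B)=\kappa(x,r)=\inf_{f\in W^{1,2}(B)}\big\langle r^2e(f)+(1-f)^2\big\rangle_B\in[0,1].$$
This is a normalized variant of the capacity of Dal Maso and Mosco [DM]. For $V\in A_\infty$ it is comparable to $\min\{1,\Phi\}$.

**Theorem 1.** *Let $0\le V\in L^1_{\rm loc}$. Then* (H) *holds if and only if there are $\varepsilon\in(0,1)$ and $\delta,C>0$ such that, for all $x,r,R$,*
$$\kappa(x,R)\le\varepsilon,\quad r\le\varepsilon R\quad\Longrightarrow\quad\Phi(x,r)\le C(r/R)^\delta.\tag{G}$$
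*If $V\in A_\infty$, one may replace $\kappa$ by $\Phi$ in* (G). *In that case* (G) *is also equivalent to* (H) *with the extra factor $1+\Phi(x,R)$.*

Our substitute for $1/\rho$, and the associated distances, are
$$m(x)=\sup_{r>0}\frac{\kappa(x,r)}r,\qquad d_V(x,y)=\inf_\gamma\int_\gamma m\,ds,\qquad D(x,R)=\inf_{y\notin B(x,R)}d_V(x,y).$$
Here $\gamma$ runs over rectifiable curves from $x$ to $y$, and the value $\infty$ is allowed. Solutions need not be continuous, so we put $|u|^*(x)=\lim_{r\to0}\sup_{B(x,r)}|u|$. Note that $|u|\le|u|^*$ a.e.

**Theorem 2.** *There are $c,C>0$, depending only on the doubling and Poincaré constants, such that the following hold for all $0\le V\in L^1_{\rm loc}$, $x\in M$ and $R>0$.*

(a) *Every solution $u$ in $B(x,2R)$ satisfies*
$$|u|^*(x)\le C\sup_{y\in B(x,2R)\setminus B(x,R)}e^{-c\,d_V(x,y)}|u(y)|.$$

(b) *The solution $h$ in $B(x,R)$ with boundary value $1$ satisfies $0\le h\le1$ and $h^*(x)\ge c\,e^{-CD(x,2R)}$.*

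Thus, for every potential, the best constant $\Theta$ in the inequality $|u|^*(x)\le\Theta\sup_{B(x,R)}|u|$ satisfies
$$c\,e^{-CD(x,2R)}\le\Theta\le Ce^{-cD(x,R/2)}.$$

**Theorem 3.** *Let $0\le V\in L^1_{\rm loc}$, and consider the condition*
$$\limsup_{R\to\infty}\frac{D(x,R)}{\log R}=\infty.\tag{1.1}$$

(a) *If* (1.1) *holds for a.e. $x$, then* (L) *holds.*

(b) *Zero is the only bounded solution on $M$ if and only if $D(x,R)\to\infty$ for every $x$.*

(c) *If $V\in A_\infty$, then* (L) *holds if and only if* (1.1) *holds for every $x$.*

(d) *Let $V\in A_\infty$ and $o\in M$. Then* (L) *holds if $\Phi(o,R)\to\infty$, and fails if $\Phi(o,R)$ stays bounded, as $R\to\infty$.*

**Corollary 4.** *For the equation $-\partial_t^2u+Lu+V(x)u=0$ on $X\times\mathbb R$, Theorems 1 and 3 hold with $\kappa$, $\Phi$, $D$ and $A_\infty$ taken on $X$.*

Under the hypotheses of [LLW], $\Phi(x,r)\le C(r/R)^{2-Q/q}\Phi(x,R)$ for $r<R$. This gives both (G) and $\Phi(o,R)\to\infty$. So Corollary 4 contains their main theorem, with no condition on the lower dimension. For $V\in RH_{n/2}(\mathbb R^n)$ we have $m\ge c/\rho$, so Theorem 2(a) also contains the statement quoted from [Da] when $A$ is symmetric.

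Section 7 answers the question in [LLW]. No condition $RH_q$ with $q<n/2$ implies (H) or (L), but both hold for many such potentials, and Theorems 1 and 3(c) identify exactly which. We do not claim that (1.1) is necessary outside $A_\infty$.

## 2. Preliminaries

### 2.1 Standard facts

The space $M$ is proper and geodesic, and $\mu(B(x,R))\ge c(R/r)^\nu\mu(B(x,r))$ for $r<R$ and some $\nu>0$. Spheres are null sets [Bu]. For Lipschitz $f$, $|\nabla f|$ is at most the local Lipschitz constant [KoZ]. We use the following results for the unperturbed operator $L$, with $B=B(x,r)$. For (F1)–(F3) see [BM, St, HS].

**(F1)** If $v\ge0$ and $Lv\le0$ in $2B$, then $\sup_Bv\le C\langle v\rangle_{2B}$. If $w\ge0$ and $Lw\ge0$ in $2B$, then $\langle w\rangle_B\le C\inf_Bw$. Property (H) holds for $V=0$, with an exponent $\alpha_0\in(0,1)$.

**(F2)** The heat kernel $p_t$ of $L$ has two-sided Gaussian bounds. Gaussian upper bounds also hold for $t|\partial_tp_t|$ and for $t^{\alpha_0/2}$ times the $\alpha_0$-Hölder seminorm of $p_t$ on balls of radius $\sqrt t$.

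**(F3)** Friedrichs' inequality $\|f\|_2\le Cr\|\nabla f\|_2$ holds on $W_0^{1,2}(B)$. For $g\ge0$, the Dirichlet Green operators satisfy
$$G_Bg(y)\le C\int_0^{4r}s\,\langle g\rangle_{B(y,s)}\,ds,\qquad \inf_BG_{2B}g\ge cr^2\langle g\rangle_B .$$

**(F4)** For some $p\in(1,2)$, $\langle|f-\langle f\rangle_B|\rangle_B\le Cr\langle|\nabla f|^p\rangle_B^{1/p}$. This is the Keith–Zhong theorem [KZ]; see [KoZ] for Dirichlet forms and [HK] for the absence of a dilation.

By (F1) and (F3),
$$w\ge0,\quad Lw\ge g\ge0\ \text{ in }2B\quad\Longrightarrow\quad\langle w+r^2g\rangle_B\le C\inf_Bw.\tag{2.1}$$

If $u$ is a subsolution, so is $u_+$: test with $\varphi\min\{u_+/\tau,1\}$ and let $\tau\to0$. Hence a solution $u$ satisfies $L|u|\le0$ and is locally bounded. Also, the minimum of a solution and a supersolution is a supersolution.

Let $h_B$ minimize $\int_Be(h)$ subject to $1-h\in W_0^{1,2}(B)$, and extend it by $1$. Then $0\le h_B\le1$, and $h_B$ is a solution in $B$. Testing with $\varphi\min\{(1-h_B)/\tau,1\}$ shows that it is a supersolution on all of $M$.

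### 2.2 Properties of $\kappa$

Clearly $\kappa\le\min\{1,\Phi\}$, and
$$\mu(B')\kappa(B')\le\mu(B)\kappa(B)\qquad\text{if }B'\subset B,\ r'\le r.\tag{2.2}$$
Since spheres are null, (2.2) shows that $m$ is lower semicontinuous. By Fatou's lemma, $\kappa(B)>0$ whenever $\int_BV>0$. So $m>0$ everywhere unless $V\equiv0$.

Using $f/\langle f\rangle_B$ as a competitor and applying Poincaré's inequality gives
$$\kappa(B)\langle f^2\rangle_B\le Cr^2\langle e(f)\rangle_B.\tag{2.3}$$

If $V\in A_\infty$, then
$$V\,d\mu\text{ is doubling}\qquad\text{and}\qquad\kappa\ge c_V\min\{1,\Phi\}.\tag{2.4}$$
Indeed, the definition bounds $\langle\log^-(V/\langle V\rangle_B)\rangle_B$. So $\{V<\beta\langle V\rangle_B\}$ occupies a fraction at most $C/\log(1/\beta)$ of $B$. This gives doubling, and shows that $V\ge\beta\langle V\rangle_B$ on half of $B$ for a fixed $\beta>0$. Poincaré's inequality then gives
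$$\langle f\rangle_B^2\le C(1+\Phi(B)^{-1})\,r^2\langle e(f)\rangle_B.$$
Since either $|\langle f\rangle_B|\ge\frac12$ or $\langle(1-f)^2\rangle_B\ge\frac14$, (2.4) follows. It is the only consequence of $A_\infty$ that we use.

The next two lemmas are versions of classical Wiener–Maz'ya estimates; compare [DM].

**Lemma 5.** *If $u$ is a solution in $2B$, then $\sup_B|u|\le(1-c\kappa(B))\sup_{2B}|u|$. If $u$ is a solution in $4B$ and $a\in\mathbb R$, then*
$$\kappa(B)|a|\le C\langle|u-a|\rangle_{4B}.\tag{2.5}$$

*Proof.* Normalize $\sup_{2B}|u|=1$. The function $w=1-u^2$ satisfies $Lw=2e(u)$ and $w\ge(1-|u|)^2$. The competitor $|u|$ and (2.1) give $\kappa(B)\le C\inf_B(1-u^2)$, which is the first claim.

For the second, let $\omega=\langle|u-a|\rangle_{4B}$. Applying (F1) to $(|u|-|a|)_+$ gives $\sup_{2B}|u|\le|a|+C\omega$. Also $\sup_B|u|\ge|a|-C\omega$. Insert these bounds in the first claim. ∎

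**Lemma 6.** *For $B=B(x,r)$ there is $z\in W_0^{1,2}(2B)$ with $0\le z\le1$ such that $1-z$ is a solution in $B$ and*
$$\langle z\rangle_{B(x,a)}\le C\int_a^{4r}\kappa(x,s)\frac{ds}s\qquad(0<a\le r).$$

*Proof.* For $s\le r$, let $z_s$ minimize $\int|\nabla z|^2+\int_{B(x,s)}V(1-z)^2$ over $W_0^{1,2}(B(x,2s))$. Then $0\le z_s\le1$ and
$$Lz_s=g_s:=V1_{B(x,s)}(1-z_s)\quad\text{in }B(x,2s).$$
Testing with $z_s$ shows that the minimum equals $\int g_s$. Competitors $\eta(1-f)$, with $\eta$ a cutoff equal to $1$ on $B(x,s)$, give $s^2\langle g_s\rangle_{B(x,s)}\le C\kappa(x,2s)$.

Put $z=z_r$. The comparison principle for $L+V1_{B(x,s)}$ gives $z\ge z_s$. Hence
$$\Psi(s):=s^2\langle g_r\rangle_{B(x,s)}\le C\kappa(x,2\min\{s,r\})\qquad(s\le16r).$$
By Fubini and doubling, the average of $\langle g_r\rangle_{B(y,s)}$ over $y\in B(x,a)$ is at most $C\langle g_r\rangle_{B(x,2\max\{a,s\})}$. Since $z=G_{2B}g_r$, (F3) gives
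$$\langle z\rangle_{B(x,a)}\le C\Psi(2a)+C\int_a^{8r}\Psi(2s)\frac{ds}s.$$
Finally, $\kappa(x,s)\le C\int_s^{2s}\kappa(x,\sigma)\,d\sigma/\sigma$ by (2.2). ∎

## 3. Proof of Theorem 1

**(G) implies (H).** Let $\sup_{B(x,R)}|u|=1$. We may assume that $r/R$ is small. Put $\varrho=\sqrt{rR}$ and $\sigma=\sqrt{r\varrho}$. By (2.2), choose $\varepsilon'>0$ so that $\kappa(x,s)\le\varepsilon'$ implies $\kappa(y,s/2)\le\varepsilon$ for all $y\in B(x,s/2)$.

If $\kappa(x,s)>\varepsilon'$ for all $s\in[\varrho,R]$, iterating Lemma 5 gives $\sup_{B(x,r)}|u|\le C(r/R)^c$, and we are done.

Otherwise (G) gives $\Phi(y,s)\le C(s/\varrho)^\delta$ for $y\in B(x,\varrho/2)$ and $s\le\varepsilon\varrho/2$. On $B=B(x,\sigma)$ write $u=v-G_B(Vu)$, where $Lv=0$ and $|v|\le1$. By (F3), $|G_B(Vu)|\le C(\sigma/\varrho)^\delta$. So (F1) gives
$$\operatorname{osc}_{B(x,r)}u\le C(r/\sigma)^{\alpha_0}+C(\sigma/\varrho)^\delta.$$
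Both ratios equal $(r/R)^{1/4}$, which proves (H).

**(H) implies (G).** Suppose $\kappa(x,R)\le\varepsilon$. Lemma 6 gives a solution $v=1-z$ in $B=B(x,R/4)$ with $0\le v\le1$ and $\langle1-v\rangle_B\le C\varepsilon$. By (H), there is a fixed $\theta\le\frac14$ with $\operatorname{osc}_{B(x,\theta R)}v\le\frac14$. If $\varepsilon\le\theta/2$ is small enough, then $\langle1-v\rangle_{B(x,\theta R)}\le\frac14$. Hence $v\ge\frac12$ on $B(x,\theta R)$.

For $r\le\varepsilon R$, the function $w=\sup_{B(x,2r)}v-v$ is nonnegative in $B(x,2r)$ and satisfies $Lw=Vv\ge V/2$ there. By (2.1),
$$\Phi(x,r)\le C\operatorname{osc}_{B(x,2r)}v\le C(r/R)^\alpha.$$

If $V\in A_\infty$, then (2.4) allows us to replace $\kappa$ by $\Phi$. It also shows that $\Phi(B)\le C$ on the only ball where (H) was used, so the factor $1+\Phi$ makes no difference. ∎

## 4. Proof of Theorem 2(a)

We use Agmon's method [Ag], with the heat kernel of $L$ as an additional weight. This weight avoids any loss of powers of $R$. The first ingredient is a Fefferman–Phong inequality valid for every potential. A related Hardy inequality, for capacitary distances in Euclidean domains, appears in [CT].

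Put $m_r(x)=\sup_{s\le r}\kappa(x,s)/s$. By (2.2),
$$m_r(x)\le C\sup_{j\ge0}\frac{\kappa(x,s_j)}{s_j},\qquad s_j=2^{-j}r.\tag{4.1}$$

**Lemma 7.** *If $B$ has radius $r$ and $F\in W^{1,2}(5B)$ is bounded, then $\int_Bm_r^2F^2\le C\int_{5B}e(F)$.*

*Proof.* For a ball $\Omega$, let $H_\Omega$ be the self-adjoint operator of the form $\int e(\cdot)$ on $W_0^{1,2}(\Omega)\cap L^2(V\,d\mu)$. Take $\Omega=5B$, and let $F_0$ be the projection of $F$ onto this space with respect to the form. Then $F-F_0$ is a solution in $\Omega$, and $\int e(F_0)\le\int_\Omega e(F)$. Set
$$z_j=F_0-(1+s_j^2H_\Omega)^{-1}F_0.$$
Then $H(F-z_j)=s_j^{-2}z_j$ in $\Omega$. Since $\sum_js_j^2\lambda(1+s_j^2\lambda)^{-2}\le C$ for $\lambda\ge0$, the spectral theorem gives
$$\sum_js_j^{-2}\|z_j\|_2^2\le C\int_\Omega e(F).\tag{4.2}$$

Let $x\in B$ be a Lebesgue point of $F$, and let $B'=B(x,4s_j)$. By Friedrichs' inequality, $\zeta=H_{B'}^{-1}(s_j^{-2}z_j)$ satisfies $\|\zeta\|_{L^2(B')}\le C\|z_j\|_{L^2(B')}$. The function $F-z_j-\zeta$ is a solution in $B'$. Apply (2.5) to it with $a=F(x)$:
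$$\kappa(x,s_j)|F(x)|\le C\langle|F-F(x)|\rangle_{B'}+C\langle z_j^2\rangle_{B'}^{1/2}.$$
By (F4) and telescoping, the first term is at most $Cs_j\mathcal M(|\nabla F|^p1_\Omega)(x)^{1/p}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Hence
$$m_r(x)^2F(x)^2\le C\mathcal M(|\nabla F|^p1_\Omega)(x)^{2/p}+C\sum_js_j^{-2}\langle z_j^2\rangle_{B(x,4s_j)}.$$
Integrate over $B$, using the maximal theorem in $L^{2/p}$, Fubini, and (4.2). ∎

Fix $o\in M$ and write $p_t=p_t(o,\cdot)$.

**Lemma 8.** *We have $\int|\nabla p_t|\le Ct^{-1/2}$. If $F\in W^{1,2}$ is bounded and supported in $B(o,\varrho)$, and $0<a\le\varrho$, then*
$$\int_{a^2}^{4\varrho^2}\!\!\int\big(m^2p_t+m|\nabla p_t|\big)F^2\,d\mu\,dt\le C\int_{a^2}^{4\varrho^2}\!\!\int p_t\,e(F)\,d\mu\,dt.$$

*Proof.* Let $r=\sqrt t$, $B=B(y,r)$ and $q(y)=\mu(B(o,r))^{-1}e^{-c_0d(o,y)^2/t}$, with $c_0$ small. By (F2), on $5B$,
$$p_t+t|Lp_t|\le Cq(y),\qquad|p_t(x)-p_t(x')|\le C(d(x,x')/r)^{\alpha_0}q(y).$$

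*Step 1: the gradient.* Let $B'=B(x,s)$ with $x\in B$ and $s\le r$. Test $Lp_t$ against $(p_t-p_t(x))\eta^2F^2$, where $\eta$ is a cutoff for $B'\subset2B'$. This gives
$$\int_{B'}|\nabla p_t|^2F^2\le Cs^{-2}(s/r)^{2\alpha_0}q(y)^2\int_{2B'}(F^2+s^2|\nabla F|^2).$$
By Cauchy–Schwarz,
$$\int_{B'}|\nabla p_t|F^2\le Cs^{-1}(s/r)^{\alpha_0}q(y)\int_{2B'}(F^2+s^2|\nabla F|^2).\tag{4.3}$$
This does not use the support of $F$. Taking $F=1$ and $B'=B$, dividing by $\mu(B)$ and integrating in $y$ proves the first assertion.

*Step 2: scales below $r$.* Cover $B$ by balls $B'$ of radius $s_j$, centred in $B$, whose doubles have bounded overlap. On $B'$ we have $\kappa(\cdot,s_j)\le C\kappa(2B')$. So (4.3) and (2.3) give
$$\int_B\frac{\kappa(\cdot,s_j)}{s_j}|\nabla p_t|F^2\le C2^{-j\alpha_0}q(y)\int_{3B}e(F).$$
Summing in $j$, and using (4.1) and Lemma 7, we get
$$\int_B\big(m_r^2p_t+m_r|\nabla p_t|\big)F^2\le Cq(y)\int_{5B}e(F).\tag{4.4}$$

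*Step 3: scales above $r$.* Let $r\le2\varrho$. We may assume $d(o,y)\le3\varrho$, since otherwise $F=0$ on $B$. Put
$$E(y,s)=\min\{s,\varrho\}^2\langle e(F)\rangle_{B(y,s)}.$$
Every ball $B''=B(y,s)$ satisfies
$$\langle|F-\langle F\rangle_{B''}|^2\rangle_{B''}+\kappa(B'')\langle F^2\rangle_{B''}\le CE(y,s).\tag{4.5}$$
For $s\le4\varrho$ this follows from Poincaré's inequality and (2.3). For $s>4\varrho$ it follows from Friedrichs' inequality in $B(o,\varrho)\subset B''$.

By (2.2), on $B$ we have $m\le m_r+\tau/r$, where
$$\tau=\min\Big\{1,\ C\sum_{l\ge1}2^{-l}\kappa(2^lB)\Big\}.$$
By (4.3) with $B'=B$,
$$\big\langle(\tau^2p_t+\tau r|\nabla p_t|)F^2\big\rangle_B\le Cq(y)\,\tau\,\langle F^2+r^2|\nabla F|^2\rangle_{2B}.$$
Telescoping the averages of $F$ from $2B$ to $2^lB$ and using (4.5) gives
$$\kappa(2^lB)\langle F^2+r^2|\nabla F|^2\rangle_{2B}\le Cl\sum_{i=1}^lE(y,2^ir).$$
Combining these estimates with (4.4), we obtain
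$$t\,\big\langle(m^2p_t+m|\nabla p_t|)F^2\big\rangle_{B(y,r)}\le Cq(y)\sum_{l\ge1}2^{-l/2}E(y,2^lr).$$

*Step 4: integration.* If $d(o,y)<2^ir$ with $i\ge0$, then $E(y,2^lr)\le C2^{iQ}E(o,2^{l+i+1}r)$. The Gaussian factor in $q$ absorbs all powers of $2^i$. Integration in $y$ therefore gives
$$t\int(m^2p_t+m|\nabla p_t|)F^2\le C\sum_{l\ge1}2^{-l/2}E(o,2^l\sqrt t).$$
Integrating against $dt/t$ bounds the left side of the lemma by $C\int_a^\infty E(o,s)\,ds/s$. For $s\ge\varrho$, $E(o,s)$ is a constant divided by $\mu(B(o,s))$. So, by reverse doubling, the upper limit may be replaced by $2\varrho$. Finally, $E(o,\sqrt t)\le Ct\int p_t\,e(F)$ by the Gaussian lower bound. ∎

*Proof of Theorem 2(a).* Write $o=x$ and $\mathcal A=B(o,2R)\setminus B(o,R)$. Let $\phi\ge0$ be Lipschitz, with $\phi(o)=0$ and $|\nabla\phi|\le m$ on $B(o,2R)$. Let $\eta$ be a cutoff equal to $1$ on $B(o,R)$, compactly supported in $B(o,2R)$, with $|\nabla\eta|\le C/R$. For $\delta\in(0,1)$ put
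$$\psi=\eta e^{-\delta\phi},\qquad F=\psi u,\qquad I(t)=\int p_tF^2.$$
Testing $Hu=0$ with $p_t\psi^2u$ gives
$$\int p_t\,e(F)-\tfrac12I'(t)=\int u^2\big(p_t|\nabla\psi|^2+\psi\nabla\psi\cdot\nabla p_t\big).$$

Let $\varrho=KR$ with $K\ge2$, $T=4\varrho^2$, $a\le R$, and $J=\int_{a^2}^T\int p_t\,e(F)$. We have $|\nabla\psi|\le\delta m\psi+CR^{-1}e^{-\delta\phi}1_{\mathcal A}$. Integrating in $t$ and applying Lemma 8 gives
$$J+\tfrac12I(a^2)\le\tfrac12I(T)+C\delta J+C\int_{\mathcal A}u^2e^{-2\delta\phi}\,d\pi,$$
where
$$d\pi=\Big(\int_0^T(R^{-2}p_t+R^{-1}|\nabla p_t|)\,dt\Big)d\mu,\qquad\pi(M)\le CK^2.$$

By Friedrichs' inequality, $I(T)\le CR^2\mu(B(o,KR))^{-1}\int e(F)$. The times $t\in[R^2,4R^2]$ give $J\ge cR^2\mu(B(o,R))^{-1}\int e(F)$. Fix $K$ so large that $I(T)\le J$, and fix $\delta$ with $C\delta\le\frac12$. The terms containing $J$ are then absorbed. Since $I(a^2)\ge c\langle F^2\rangle_{B(o,a)}$, letting $a\to0$ and using (F1) yields
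$$|u|^*(o)^2\le C\int_{\mathcal A}u^2e^{-2\delta\phi}\,d\pi.\tag{4.6}$$

If $V\equiv0$, take $\phi=0$. Otherwise $\tilde m=m+1_{M\setminus\overline B(o,2R)}$ is lower semicontinuous and bounded below by a positive constant. Choose bounded continuous functions $w_k\uparrow\tilde m$ with $\inf w_1>0$. Let $\phi_k(y)$ be the infimum of $\int_\gamma w_k\,ds$ over curves from $o$ to $y$. Each $\phi_k$ is allowed in (4.6).

If $\lim_k\phi_k(y)$ is finite, almost minimizing curves have bounded length. The Arzelà–Ascoli theorem, lower semicontinuity of each $\int_\gamma w_j\,ds$, and monotone convergence then give $\lim_k\phi_k(y)\ge d_V(o,y)$. Let $k\to\infty$ in (4.6). Dominated convergence applies, because the integral may be restricted to $\operatorname{supp}\eta$, where $u$ is bounded. ∎

## 5. Proof of Theorem 2(b)

Harnack's inequality is not available for general $V$, so we propagate medians. Put
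$$\operatorname{med}_Bh=\sup\{\lambda:\mu(B\cap\{h\ge\lambda\})\ge\tfrac12\mu(B)\},\qquad\mathcal W(x,r)=\int_0^r\kappa(x,s)\frac{ds}s.$$
Note that $\mathcal W(x,r)\le r\,m(x)$.

**Lemma 9.** *There are $\varepsilon_0,c>0$ with the following property. Let $h\ge0$ be a supersolution on $M$, and suppose $\mathcal W(x,8r)\le\varepsilon_0$. If $B'\subset B(x,r)$ is a ball of radius at least $r/10$, then*
$$\operatorname{med}_{B(x,a)}h\ge c\operatorname{med}_{B'}h\qquad(0<a\le r).$$

*Proof.* Normalize $\operatorname{med}_{B'}h=1$. Take $z$ from Lemma 6 for $B(x,2r)$, and put $w=\min\{h,1-z\}+z$. In $B(x,2r)$,
$$Lw\ge-V\min\{h,1-z\}+V(1-z)\ge0.$$
Also $w=1$ on at least half of $B'$. By (F1), $h+z\ge w\ge c_1>0$ on $B(x,r)$. Since $\langle z\rangle_{B(x,a)}\le C\varepsilon_0$, we have $z\le c_1/2$ on at least half of $B(x,a)$ when $\varepsilon_0$ is small. ∎

### A chain of balls along a curve

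Fix a small $\varepsilon>0$. Let $\gamma:[0,\Lambda]\to\overline B(o,2R)$ have unit speed, with $\gamma(0)=o$ and $d(o,\gamma(\Lambda))=2R$. Put $f=m\circ\gamma$, and suppose $\ell=\int_0^\Lambda f<\infty$.

Call $(t,r)$ *admissible* if $rf(t)\le\varepsilon$. Start from an admissible pair $(t_0,r_0)$ with $r_0<R$. Given $(t_i,r_i)$, stop if $r_i\ge R$ or $t_i+2r_i>\Lambda$. Otherwise take one of two steps.

- **Up.** If $(t,2r_i)$ is admissible for some $t\in[t_i+r_i,t_i+2r_i]$, move to such a pair.
- **Down.** If there is no such $t$, move to $(t_i,r_i/2)$.

All pairs obtained are admissible. A down step from radius $r$ means that $f>\varepsilon/(2r)$ on $[t_i+r,t_i+2r]$. Between two down steps from radius $r$ there is an up step from radius $r/2$, which advances $t$ by at least $r/2$. So these intervals overlap at most three times. The number of down steps is therefore at most
$$\sum_{r\in2^{\mathbb Z}r_0}\frac3r\,\big|\{f>\varepsilon/(2r)\}\big|\le\frac{12\ell}\varepsilon.$$
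Since all $r_i<2R$, the process stops after $N$ steps, where
$$N\le24\ell/\varepsilon+\log_2(2R/r_0).\tag{5.1}$$

Put $x_i=\gamma(t_i)$ and $B_i=B(x_i,r_i)$. For a supersolution $h\ge0$ on $M$, let $\lambda_i=\operatorname{med}_{B_i}h$. We have $B_{i+1}\subset5B_i$ and $\mathcal W(x_i,40r_i)\le40\varepsilon$. So Lemma 9 gives
$$\lambda_i\ge c\lambda_{i+1}.\tag{5.2}$$

A whole run of up steps can cost as little as one step. Suppose that all steps from $i$ to $j$ are up steps and that $\int_{t_i}^{t_j}f\le\varepsilon$. Then $t_j-t_i\le2r_j$, so $B_j\subset B(x_i,3r_j)$. By (2.2), $\kappa(x,s)\le Cs\,m(y)$ whenever $d(x,y)\le s$. Hence
$$\mathcal W(x_i,24r_j)\le C\int_0^{24r_j}f(\min\{t_i+s,t_j\})\,ds\le25C\varepsilon.$$
For small $\varepsilon$, Lemma 9 gives
$$\lambda_i\ge c\lambda_j.\tag{5.3}$$

At most $13\ell/\varepsilon$ steps either go down or change the integer $\lfloor\varepsilon^{-1}\int_0^{t_i}f\rfloor$. Apply (5.2) to these steps and (5.3) to the runs between them. We obtain
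$$\lambda_0\ge c\,e^{-C\ell}\lambda_N,\tag{5.4}$$
with constants independent of $r_0$.

### Conclusion

Take $o=x$ and $h=h_{B(o,R)}$. Under either stopping rule, $d(x_N,\gamma(\Lambda))\le4r_N$. So the ball $B(\gamma(\Lambda),r_N/2)$ lies in $5B_N\setminus B(o,R)$, where $h=1$. Lemma 9 gives $\lambda_N\ge c$.

Since $f$ is integrable, there are arbitrarily small $t_0>0$ with $t_0f(t_0)\le\varepsilon$. Start the chain at $(t_0,t_0)$. Then $B_0\subset B(o,2t_0)$, and (5.4) gives $\sup_{B(o,2t_0)}h\ge ce^{-C\ell}$. Let $t_0\to0$ and take the infimum over $\gamma$. ∎

## 6. Proof of Theorem 3

Theorem 2(a) gives
$$|u|^*(x)\le Ce^{-cD(x,R)}\sup_{B(x,2R)}|u|.$$
This proves (a), and the "if" parts of (b) and (c).

For the converses we use the following compactness fact. A locally uniformly bounded sequence of solutions on balls exhausting $M$ is bounded in $W^{1,2}_{\rm loc}$, by Caccioppoli's inequality. A subsequence converges weakly in $W^{1,2}_{\rm loc}$ and weak-$*$ in $L^\infty_{\rm loc}$. The limit is a solution, since $V\in L^1_{\rm loc}$.

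If $D(o,R)$ is bounded for some $o$, then Theorem 2(b) and (F1) give $\langle h_{B(o,R)}\rangle_{B(o,1)}\ge c>0$ for all $R\ge1$. A limit is a nonzero bounded solution. This proves (b).

**Proposition 10.** *Let $V\in A_\infty$ and $o\in M$. Assume one of the following for all $R\ge2$:*

(i) $D(o,R)\le C\log R$;

(ii) $\Phi(o,R)\le C$.

*Then there is a nonzero, nonnegative solution on $M$ of polynomial growth. Moreover,* (i) *implies $\liminf_{R\to\infty}\Phi(o,R)<\infty$.*

The proposition completes (c) and gives the second assertion of (d). For the first assertion of (d), suppose (L) fails. By (a), (i) holds at some point $o'$, so $\liminf\Phi(o',R)<\infty$. Since $\Phi(o,R/2)\le C\Phi(o',R)$ for large $R$, $\Phi(o,R)$ cannot tend to infinity.

*Proof of Proposition 10.* Constants may now depend on $V$ and $o$. Put $U_j=B(o,2^j)$.

We use Moser's logarithmic estimate. If $u\ge0$ is a bounded supersolution on $M$, so is $1+u$. Test with $\eta^2/(1+u)$ and apply Poincaré's inequality. For $v=\log(1+u)$ this gives
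$$\big\langle|v-\langle v\rangle_{U_{j+1}}|^2\big\rangle_{U_{j+1}}\le C(1+\Phi(U_{j+2})).\tag{6.1}$$

Let $K$ be a large power of two, $\sigma=\sup_{U_1}h_{U_K}$, $u=h_{U_K}/\sigma$ and $v=\log(1+u)$.

*Step 1.* We prove two claims, with constants independent of $K$.

- **(A)** $\sigma\ge e^{-CK}$. In particular, $u$ is well defined.
- **(B)** For each integer $k\ge2$, at least $k/2$ integers $j\in[k,2k)$ satisfy $\Phi(U_{j+2})\le C$ and $\langle v\rangle_{U_{j+1}}\le Ck$.

Assume (ii). For $\sigma'>\sigma$, telescoping (6.1) gives $\langle\log(1+h_{U_K}/\sigma')\rangle_{U_j}\le Cj$ for all $j\ge1$. Since $h_{U_K}=1$ on a fixed fraction of $U_{K+2}$, this proves (A). Letting $\sigma'\downarrow\sigma$ proves (B).

Assume (i). Then (A) follows from Theorem 2(b). For (B), use the chain of Section 5 with $R=2^{2k}$, a curve with $\ell\le Ck$, and $\varepsilon<c_V$. Start at a point $t_0\in[0,1]$ with $f(t_0)\le\ell$, and take $r_0=\varepsilon/(1+\ell)$. Then $B_0\subset U_1$, and $N\le Ck$ by (5.1). By (5.2),
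$$\operatorname{med}_{B_i}u\le e^{Ck}\qquad(0\le i\le N).\tag{6.2}$$

Put $n_i=d(o,x_i)+r_i$. Then $n_0\le2$, $n_N\ge2^{2k}$ and $n_{i+1}\le n_i+3r_i$. So the intervals
$$I_i=[\log_2n_i,\ \log_2(n_i+3r_i)],\qquad i<N,$$
cover $[k,2k]$, and $|I_i|\le\min\{2,5r_i/n_i\}$. For a small fixed $\theta>0$, those with $r_i<\theta n_i$ have total length at most $5\theta N\le k/2$.

Hence, for at least $k/2$ integers $j\in[k,2k)$, the interval $[j,j+1]$ meets some $I_i$ with $r_i\ge\theta n_i$. For this $i$ we have $B_i\subset U_{j+1}$ and $r_i\ge\theta2^{j-2}$. Admissibility gives $\kappa(B_i)\le\varepsilon$. So (2.4) gives first $\Phi(B_i)\le1$ and then $\Phi(U_{j+2})\le C$. By (6.2), $v\le Ck$ on a fixed fraction of $U_{j+1}$. Now (6.1) yields $\langle v\rangle_{U_{j+1}}\le Ck$. This proves (B), and also the last assertion of the proposition.

*Step 2: from averages to suprema.* Put $S_j=\sup_{U_j}u$. Let $2k\le K$, and let $j$ be as in (B). By (6.1) and Chebyshev's inequality, $v\le(C+1)k$ outside a fraction $Ck^{-2}$ of $U_{j+1}$. Since $Lu\le0$ in $U_K$, (F1) gives
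$$S_j\le e^{C_1k}+C_1k^{-2}S_{j+1}.\tag{6.3}$$

By (A), there is a fixed $C_2>C_1+1$ with $S_K<e^{C_2K}$. Let $k_0$ be large in terms of $C_1$ and $C_2$. Suppose that $k\in[k_0,K/2]$ is a power of two and $S_k\ge e^{C_2k}$. Then (6.3) gives $S_{j+1}\ge kS_j$ for each $j$ in (B). Consequently
$$S_{2k}\ge k^{k/2}S_k\ge e^{2C_2k}.$$
Iteration gives $S_K\ge e^{C_2K}$, a contradiction. Therefore $S_k<e^{C_2k}$ for all powers of two $k\in[k_0,K]$. It follows that
$$\sup_{B(o,R)}u\le CR^C\qquad(1\le R\le2^K),$$
uniformly in $K$.

*Step 3.* Since $\sup_{U_1}u=1$, (F1) gives $\langle u\rangle_{U_2}\ge c$. A subsequential limit as $K\to\infty$ is the required solution. ∎

## 7. Products and examples

*Proof of Corollary 4.* Let $M=X\times\mathbb R$. The case $V\equiv0$ is immediate, so assume $V\not\equiv0$. Restricting competitors to slices, and using competitors independent of $t$, gives
$$c\,\kappa_X(x,r/2)\le\kappa_M((x,t),r)\le C\kappa_X(x,r).$$
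The same inequalities hold for $\Phi$. Hence (G) on $M$ is equivalent to (G) on $X$, property (2.4) passes from $X$ to $M$, and $m_M(x,t)\asymp m_X(x)$. In particular, $D_M((x,t),R)\le CD_X(x,R)$.

Fix $x$. By (2.2), $m_X\ge c_xR^{-Q-1}$ on $B(x,R)$ for large $R$. A curve from $(x,t)$ that reaches distance $R^{Q+2}$ either leaves $B(x,R)\times\mathbb R$, or has length at least $R^{Q+2}$ inside it. Thus
$$D_M((x,t),R^{Q+2})\ge c_x\min\{D_X(x,R),R\}.$$
So (1.1), and the condition $D(x,R)\to\infty$, are the same on $X$ and on $M$. ∎

**Example 1.** On $X=\mathbb R^n$, $n\ge3$, let
$$V(x)=|x|^{-2}\lambda(|x|),\qquad\lambda(s)=\log^a(e+1/s)\,\log^b(e+s),\qquad a,b\in\mathbb R.$$
Then $V\in RH_q$ for every $1<q<n/2$, and
$$\Phi(x,r)\asymp\Big(\frac r{r+|x|}\Big)^2\lambda(r+|x|).$$
On both $\mathbb R^n$ and $\mathbb R^{n+1}$ we have
$$\text{(H)}\iff a\ge0\text{ and }b\ge0,\qquad\qquad\text{(L)}\iff b>0.$$

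The second equivalence is Theorem 3(d). For the first, suppose $a,b\ge0$. Then smallness of $\Phi(x,R)$ forces $R\le|x|$, so $\Phi(x,r)\asymp(r/R)^2\Phi(x,R)$ for $r\le R$, and (G) holds. If $a<0$, (G) fails at $x=0$ with $R$ small and $r\to0$. If $b<0$, it fails at $x=0$ with $r=1$ and $R\to\infty$.

Thus all four combinations of (H), (L) and their negations occur in $\bigcap_{q<n/2}RH_q$.

**Example 2.** Let $V=1+|x|^{-\gamma}$ with $2\le\gamma<n$. Then $\Phi(x,r)\asymp r^2+r^2(r+|x|)^{-\gamma}$, and the same argument gives both (H) and (L). This potential belongs to $RH_q$ only for $q<n/\gamma$, and $n/\gamma$ can be arbitrarily close to $1$.
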